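\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\I}{\mathcal I}
\newcommand{\Sc}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Stable Naked Singularities From Dust Collapse In Brans-Dicke Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The inhomogeneous collapse of a dust ball is studied in Brans-Dicke theory with a
potential. For every $\omega>-\frac32$, and every smooth non-increasing density
profile with a nondegenerate central maximum, we prove that a ball of sufficiently
small compactness, released from rest, forms a shell-focusing naked singularity.
If the potential is non-negative and vanishes in the vacuum, the data are
asymptotically flat, the singularity is visible from infinity, and future null
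infinity is incomplete. The outcome persists under all small smooth spherically
symmetric perturbations. The Brans-Dicke equations hold everywhere, and no matching
to a prescribed exterior is used. Local visibility also holds for $\omega<-2$ and
for potentials of any shape.
\end{abstract}

\maketitle

\section{Introduction}

A star that cannot support its own weight ends in a singularity. The weak cosmic
censorship conjecture asserts that, for generic regular initial data, distant
observers do not see it \cite{Pen}. In its precise form it says that future null
infinity is complete \cite{ChrCQG}. The homogeneous dust ball of Oppenheimer and
Snyder \cite{OS} obeys the conjecture, but inhomogeneous balls need not. Following
Eardley and Smarr \cite{ES}, Christodoulou \cite{Chr84} showed that a ball released
from rest, with a nondegenerate density maximum at its center, develops a central
singularity from which light escapes, and for an open set of data escapes to
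infinity. His proof uses the explicit Lema\^itre-Tolman-Bondi solution.
Self-similar examples are known for fluids with a small sound speed \cite{GHJ}.
These are unstable under gravitational perturbations of low regularity \cite{LLZ}.

In Brans-Dicke (BD) theory matter is the source of a scalar field, which radiates
even in spherical symmetry and exerts a force on the matter. No general explicit
dust solution is available. Numerical studies of dust collapse have concentrated on
black holes and their scalar radiation \cite{num}. Ziaie, Atazadeh and Tavakoli
\cite{ZAT} examined homogeneous collapse with a potential and a fluid $p=w\rho$.
They found that trapped surfaces can be avoided for $w=-\frac13$ and $w=-\frac23$,
whereas dust gives a black hole. Homogeneous collapse of the BD field alone was
recently treated numerically in \cite{BDB}. In the two naked cases of \cite{ZAT}
the scale factor vanishes faster than linearly, so the conformal time diverges. The
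singularity then lies outside the domain of dependence of the initial ball, and it
relies on a generalized Vaidya exterior that is not obtained by solving the BD
equations.

Naked singularities that do arise from Cauchy data can be obtained by conformally
transforming Christodoulou's scalar field solutions \cite{Chr94}, and Bedjaoui
{\it et al.} \cite{BLMN} extended that construction within BD theory. These
solutions are self-similar and have limited differentiability. Christodoulou's are
unstable under rough perturbations \cite{Chr99}; see \cite{Zheng} for stability in
finer topologies. For inhomogeneous dust, test fields have been studied on the
fixed Tolman-Bondi background \cite{OrSa}.

In this paper we solve the coupled problem and prove the BD counterpart of
Christodoulou's dust theorem for weakly gravitating balls. To our knowledge this is
the first proof that BD theory with $\omega>-\frac32$ forms globally naked
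shell-focusing singularities from an open set of smooth spherical data. The scalar
force is not treated as small. It supplies a fraction $1/(2\omega+4)$ of the
attraction, one half at the value $\omega=-1$ used in \cite{ZAT}, and its source
diverges at the singularity. We show that the collapse approaches Penston's
Newtonian dust solution \cite{Penston}, and that retardation and scalar radiation
are integrable corrections. Perturbing around dust collapse was used for
Euler-Poisson stars in \cite{GHJ2}. We also borrow the device of differentiating
along the flow from the theory of the Einstein-dust system \cite{FB,HS}, and the
use of null derivatives of $R\Phi$ from \cite{Chr86}.

\section{Basic equations}

With $8\pi G=c=1$, the field equations for dust of density $\rho\ge0$ are
\begin{align}
\Phi G_{\mu\nu}&=\rho u_\mu u_\nu+\frac{\omega}{\Phi}\Big(\Phi_{,\mu}\Phi_{,\nu}
-\tfrac12g_{\mu\nu}(\nabla\Phi)^2\Big)+\Phi_{;\mu\nu}-g_{\mu\nu}\Box\Phi
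-\tfrac12g_{\mu\nu}V,\label{FE}\\
\Box\Phi&=-\frac{\rho}{2\omega+3}+\V,\qquad
\V=\frac{\Phi\,dV/d\Phi-2V}{2\omega+3}.\nonumber
\end{align}
The flow is geodesic and $\nabla_\mu(\rho u^\mu)=0$. We assume
\[
\gamma=\frac{\omega+2}{2\omega+3}>0,
\]
that is, $\omega>-\frac32$ or $\omega<-2$. This is the range in which the Newtonian
limit is attractive.

Smooth data obeying the constraints have a unique smooth local development, with
the usual domain of dependence. For Einstein-dust this is proved in \cite{FB}. In
wave gauge one differentiates the wave equations for the metric along $u$, which
gives a causal Leray system of orders $3,1,1$ in the metric, $u$ and $\rho$. The
same proof applies to the unknowns $\Phi g$, $\ln\Phi$, $u$, $\rho$. Indeed
$\ln\Phi$ obeys a wave equation with the same principal part as the metric and a
source algebraic in the unknowns, and it enters the other equations with at most
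one derivative. It therefore counts as one more metric component. Where $\rho=0$,
$u$ is an auxiliary geodesic field.

\subsection{Comoving form}

We choose the initial slice orthogonal to the flow and write
\[
ds^2=-dt^2+X^2dr^2+R^2d\Omega^2 .
\]
A dot is $\partial_t$, a prime is $\partial_r$, and $\partial_s=X^{-1}\partial_r$. Put
\begin{gather*}
H=\dot R/R,\quad K=\dot X/X,\quad\theta=K+2H,\quad\Gamma=\partial_sR,\quad
J=XR^2,\quad I=X/R^2,\\
P=\dot\Phi,\quad N=\partial_s\Phi,\quad n=N/R,\quad Q=R^2N .
\end{gather*}
The matter and scalar equations are
\begin{equation}\label{wave}
\partial_t(\rho J)=0,\qquad
\partial_t(JP)-Q'=J\Big(\frac{\rho}{2\omega+3}-\V\Big),\qquad\Phi'=IQ .
\end{equation}
In the orthonormal frame $G_{01}=-2\dot\Gamma/R$,
$G_{11}=-2\dot H-3H^2-(1-\Gamma^2)/R^2$ and
${\rm Ric}_{00}=-\dot K-K^2-2\dot H-2H^2$, while (\ref{FE}) gives
\begin{equation}\label{ric}
\Phi\,{\rm Ric}_{00}=\gamma\rho+\omega P^2/\Phi+\dot P-\tfrac12(\V+V).
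\end{equation}
Define $\lambda$ and $Y$ by
\[
\Gamma+RN/\Phi=1+R^2\lambda,\qquad
Y=2\lambda+R^2\lambda^2-(1+\tfrac\omega2)N^2/\Phi^2 .
\]
The $01$ and $11$ equations and (\ref{ric}) then read
\begin{align}
\dot\Gamma&=-\frac{R}{2\Phi}\Big(\dot N+\frac{\omega PN}{\Phi}\Big),\label{Gam}\\
2\dot H+3H^2&=Y-\frac{\omega P^2}{2\Phi^2}-\frac{\dot P+2HP-V/2}{\Phi},\label{Heq}\\
\dot K+K^2&=H^2-Y-\frac{\omega P^2}{2\Phi^2}+\frac{2HP-\gamma\rho+\V/2}{\Phi},\label{Keq}
\end{align}
and (\ref{Gam}) is equivalent to
\begin{equation}\label{lam}
\dot\lambda+2H\lambda=\frac1{2\Phi}\Big(\frac{\dot Q}{R^3}-\frac{(\omega+2)Pn}{\Phi}\Big).
\end{equation}

\subsection{Time derivatives of the scalar equation}

Let $f_k=\partial_t^k\Phi$, $P_k=\partial_t^kP=f_{k+1}$ and
$N_k=R^{-2}\partial_t^kQ$, so that $\dot N_k=N_{k+1}-2HN_k$. Since $\rho J$ is
constant in time, the density disappears when (\ref{wave}) is differentiated. For
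$k\ge1$,
\begin{equation}\label{comm}
\dot P_k=\partial_sN_k+\frac{2\Gamma}{R}N_k+F_k,\qquad\partial_sf_k=N_k+E_k,
\end{equation}
where
\[
F_k=-\sum_{j=1}^{k+1}\binom{k+1}{j}\frac{\partial_t^jJ}{J}P_{k+1-j}
-\frac{\partial_t^k(J\V)}{J},\qquad
E_k=\sum_{j=1}^{k}\binom kj\frac{\partial_t^jI}{I}N_{k-j}.
\]
The combinations $h_\pm=R(P_k\pm N_k)\pm f_k$ therefore satisfy
\begin{equation}\label{char}
(\partial_t\mp\partial_s)h_\pm=R(F_k\mp E_{k+1})-E_k
+\big(\dot R\pm(1-\Gamma)\big)(P_k\mp N_k),
\end{equation}
with $h_-=-h_+$ at the center. No radial derivative of $X$ occurs in (\ref{char}).

\section{The Solution}

\subsection{Initial data and main result}

Let $\rho_0(r)\ge0$ be a smooth radial function on $\mathbb R^3$ that is
non-increasing, is supported in $r\le1$, and has $\rho_0''(0)<0$. Let $\bar\rho(r)$
be its mean over the ball of radius $r$. Let $U$ be the decaying solution of
$-\Delta U=\rho_0$. Fix a smooth cutoff $\chi$ equal to $1$ on $[0,1]$ and to $0$ on
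$[2,\infty)$. For small $\eps>0$ we take, at $t=0$,
\begin{equation}\label{data}
R=\eps r,\quad\rho=\rho_0(r),\quad H=K=P=0,\quad
\Phi=1+\frac{\eps^2\chi(R)U(r)}{2\omega+3},
\end{equation}
and determine $\Gamma$ from the Hamiltonian constraint. This is a ball of
compactness $O(\eps^2)$, released from rest together with its Newtonian scalar
field.

We take $V=\mu V_0$, with $V_0$ any fixed smooth function and $0\le\mu\le\eps^2$.
This does not restrict the theory. Multiplying lengths by $\sqrt\mu$ turns $V$ into
$V_0$ and $\rho$ into $\rho/\mu$, so the condition only says that the ball is dense
compared with the potential. We also set
\[
\kappa(r)=\tfrac13\gamma\bar\rho(r),\quad t_*=(5\kappa(0))^{-1/2},\quad
c_0=\kappa(0)t_*,\quad B=3+3/c_0,\quad R_0=B(1+t_*).
\]

\begin{theorem}
Let $\omega>-\frac32$ or $\omega<-2$. For all sufficiently small $\eps$, the
following holds for the data (\ref{data}), and for all smooth spherically symmetric
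data in a $C^\infty$ neighborhood of them on the ball $R\le10R_0$.

(i) The center becomes singular at a finite proper time $T$. Along it $\Phi$ has a
finite positive limit $\Phi_*$, and
\[
(T-t)^2\rho\to\frac{2\Phi_*}{3\gamma},\qquad(T-t)^2\,{\rm Ric}_{00}\to\frac23 .
\]
As the singularity is approached from its past,
$R=(1+o(1))\,\eps r\,[s_1(T-t)+s_2r^2]^{2/3}$ with constants $s_1,s_2>0$.

(ii) Every light ray that leaves the center at a time $t<T$ reaches $R=4R_0$, far
outside the ball. On the way it meets no trapped sphere, shell crossing or other
singularity. Its frequency changes by a factor that tends to $1$ as $\eps\to0$,
uniformly in $t$.

(iii) Suppose also that $\omega>-\frac32$ and $V_0\ge0=V_0(1)$. Suppose that for
$R\ge3$ the data are a time-symmetric Schwarzschild slice with $\Phi=1$ and
$P=\rho=0$, as the data (\ref{data}) then are. Then all these rays reach future null
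infinity, and future null infinity of the maximal globally hyperbolic development
is incomplete.
\end{theorem}

Below, $f\lesssim g$ means $|f|\le Cg$, with $C$ depending only on
$\omega,\rho_0,V_0,\chi$. We write $f\approx g$ for two-sided bounds. Unless a limit
$t\to T$ is indicated, $o(1)$ refers to $\eps\to0$.

\subsection{Reduction to a perturbed free fall}

We always label shells so that $R=\eps r$ at $t=0$. Write
\[
R=\eps r\sigma^{2/3},\qquad\hat r=\min(r,1),
\]
so that $\sigma^{2/3}$ is the scale factor of the shell $r$. Integrating
(\ref{wave}) in $r$ gives
\begin{equation}\label{ntil}
n=-\frac{m(r)}{\sigma^2}+\tilde n,\qquad
m=\frac{\int_0^r\rho J\,dr}{(2\omega+3)\eps^3r^3},\qquad
R^3\tilde n=\int_0^rJ(\dot P+\theta P+\V)\,dr .
\end{equation}
The function $m$ does not depend on time. Define $\zeta$ by
$\lambda=-\kappa\sigma^{-4/3}+\tilde n/(2\Phi)+\zeta$. Since
$\dot Q=\partial_t(R^3\tilde n)$, Eq.~(\ref{lam}) becomes
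\begin{equation}\label{zeta}
\partial_t(\sigma^{4/3}\zeta)=\sigma^{4/3}Z,\qquad
Z=\frac1{2\Phi}\Big[\Big(H+\frac P\Phi\Big)\tilde n-\frac{(\omega+2)Pn}{\Phi}\Big].
\end{equation}
Eq.~(\ref{Heq}) becomes
\begin{gather}
\ddot\sigma=-\tfrac32\kappa\,\sigma^{-1/3}+\E\sigma,\label{sig}\\
\tfrac43\E=\frac{\tilde n}{\Phi}+2\zeta+R^2\lambda^2
-\Big(1+\frac\omega2\Big)\frac{R^2n^2}{\Phi^2}-\frac{\omega P^2}{2\Phi^2}
-\frac{\dot P+2HP-V/2}{\Phi}.\label{Edef}
\end{gather}
For $\E=0$, Eq.~(\ref{sig}) is Newtonian free fall under the combined tensor and
scalar attraction.

\subsection{Properties of the data}

The proof uses only the following inequalities on $\{t=0,\ R\le10R_0\}$:
\begin{equation}\label{A}
\begin{gathered}
|f|+|rf'|/\hat r^2\lesssim\eps\quad(f=\dot\sigma,\zeta,\E),\qquad
\rho+|m|+|rm'|/\hat r^2\lesssim(1+r)^{-3},\\
|\Phi-1|+|\Gamma-1|+|\dot\Gamma|+R|N|\lesssim\eps^2,\qquad|H|+|K|\lesssim\eps,\\
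|P_{k-1}|+R|P_k|+R|N_k|\lesssim\eps^{3-k}\quad(k=1,\dots,4).
\end{gathered}
\end{equation}
They involve finitely many derivatives of the data. Once they hold for
(\ref{data}), they hold with doubled constants on a neighborhood. This gives the
openness asserted in the theorem.

To verify them, let $\Sigma_j$ denote the smooth radial functions on $R\le10R_0$
with $|(r^{-1}\partial_r)^if|\le C_i(1+r)^{-j-2i}$ for all $i$, uniformly in $\eps$.
Then $\eps\Sigma_j\subset\Sigma_{j+1}$ and $\Phi-1\in\eps^2\Sigma_1$. The average
$\mathcal Af(r)=\int_0^1f(sr)s^2ds$ preserves $\Sigma_0$.

Write $\Gamma^2=1-R^2k_0$ and $S=\Delta\Phi+\omega\Phi_R^2/(2\Phi)$, where $\Delta$ is
the flat Laplacian in the variable $R$. The momentum constraint is trivial, and the
Hamiltonian constraint is the linear equation
\[
(\Phi+\tfrac12R\Phi_R)R\,\partial_Rk_0+(3\Phi+R\Phi_R+R^2S)k_0=\rho+S+\tfrac12V .
\]
It has the form $rk_0'+(3+c)k_0\in\rho+\Delta\Phi+\eps^2\Sigma_0$, with
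$c\in\eps^2\Sigma_1$ and $c(0)=0$. An integrating factor gives the regular solution
$k_0\in\mathcal A(\rho+\Delta\Phi)+\eps^2\Sigma_0$. Modulo $\eps^2\Sigma_0$ we therefore
have
\[
\Gamma=1,\quad k_0=\frac{2\omega+2}{2\omega+3}\,\frac{\bar\rho}3,\quad
n=-m=-\frac{\bar\rho}{3(2\omega+3)},\quad\lambda=n-\frac{k_0}2=-\kappa,\quad\dot P=0 .
\]
Hence $\tilde n,\zeta,\E\in\eps^2\Sigma_0$, and also $m\in\Sigma_3$. This proves the
first two lines of (\ref{A}). If $V(1)=0$, then $R^3k_0$ is a constant of size
$O(\eps^2)$ for $R\ge2$, and the exterior is Schwarzschild.

For the last line put $n_k=N_k/R$. Eq.~(\ref{comm}) gives
\[
P_{k+1}=R\partial_sn_k+3\Gamma n_k+F_k,\qquad
n_{k+1}=R^{-1}\partial_sP_k-E_{k+1}/R .
\]
The operator $R\partial_s$ preserves $\Sigma_j$, and $R^{-1}\partial_s$ maps $\Sigma_j$
to $\eps^{-2}\Sigma_{j+2}$. Start from $P_0=n_1=0$, $P_1\in\eps\Sigma_1$ and
$n\in\Sigma_2$. Induction on $k$, using also (\ref{wave}) and
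(\ref{Heq})--(\ref{lam}), yields
\[
P_k\in\eps^{2-k}\Sigma_1,\qquad n_k\in\eps^{1-k}\Sigma_2\ \ (k\ge1),\qquad
\partial_t^k(\dot H,\dot K,\lambda,n,\rho)\in\eps^{-k}\Sigma_0 .
\]
The last line of (\ref{A}) follows.

\section{Time Behavior Of The Scale Factor}

Let $\tau(t)=\sigma(t,0)$. We first work in the region
\[
\I=\{R\le b(t)\},\qquad b=B\,[\tau+\max(t_*-t,0)],\qquad b(0)=R_0,
\]
which will contain the past light cone of the singularity. Fix
\[
p=\tfrac{17}{25},\qquad q=p+\tfrac76,\qquad\beta=\tfrac{19}{10},\qquad\eta=\tfrac1{50}.
\]
What matters is that $\frac23<p<\frac57$, that $\frac53<q<\frac{13}7$, and that
$\frac{13}7+2\eta<\beta<2-\eta$. Define
\[
d=\eps\tau^{7/6},\quad\ell=R+d,\quad\nu=\frac{(1+r)^{-\eta}}{\sigma},\quad
A_k=\eps^\beta\tau^{-p}d^{1-k},\quad
\mathcal D=\frac{\sigma}{\hat r^2}\,r\partial_r,\quad y=\frac{r\sigma'}{\hat r^2}.
\]
Here $d$ is the light crossing time of the nearly homogeneous core. Note that
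$A_2=\eps^{\beta-1}\tau^{-q}$.

We use a continuity argument. Suppose that on $\I\cap\{t\le t_1\}$ the solution is
smooth, $\tau>0$, and
\begin{align}
&|\E|+|\mathcal D\E|\le\eps^{-\eta}A_2,\tag{B1}\\
&|P_{k-1}|+R|P_k|+R|N_k|\le A_k\qquad(k=1,\dots,4),\tag{B2}\\
&|\Phi-1|+|\Gamma-1|+|\dot R|\le\tfrac1{10},\qquad|\dot\Gamma|\le\nu,\qquad
\sigma\ge\tau/2.\tag{B3}
\end{align}
By (\ref{A}) these hold strictly at $t=0$. We shall improve each of them.

\begin{lemma}\label{L1}
In $\I$ we have $b\approx\tau$, $\dot b\le-2$, and $-\dot\tau\approx1$ for $t\ge t_*$.
Moreover
\[
\sigma\ge\tfrac23\tau,\quad\sigma\approx\tau+\hat r^2,\quad R'\approx R/r,\quad
y\lesssim1,\quad|H|+|K|+|\dot y|\lesssim\nu,
\]
and $y\approx1$ for $t\ge t_*$, $r\le1$.
\end{lemma}

\begin{proof}
At the center, (\ref{sig}) and (B1) give
$\ddot\tau=-\frac32\kappa(0)\tau^{-1/3}+O(\eps^{1/2}\tau^{1-q})$. On $[0,t_*]$ this
implies $\frac34\le\tau\le1+o(1)$, $\dot\tau\le o(1)$ and
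$\dot\tau(t_*)\le-\frac32c_0+o(1)$. Afterwards, as long as $\dot\tau\le-c_0$, the error
has integral $o(1)$, because $q<2$. Hence $-C\le\dot\tau\le-c_0$ persists. The claims
about $b$ follow. So do the bounds $t\lesssim1$ and $t-t'\lesssim\tau(t')$ for $t'\le t$,
and
\[
\int_0^t\tau^{-a}dt'\lesssim1\quad(a<1),\qquad
\int_0^t\tau^{-a}dt'\lesssim\tau^{1-a}\quad(a>1).
\]
By (B3), $R-b$ increases along every future-directed causal curve. Thus the
boundary of $\I$ is spacelike, and the past of any point of $\I$ lies in $\I$. In
particular $r\lesssim1/\eps$.

Differentiating (\ref{sig}) in $r$ gives
\begin{equation}\label{yeq}
\ddot y=\tfrac12\kappa\sigma^{-4/3}y+\tfrac32\kappa_1\sigma^{-1/3}+\E y+\mathcal D\E,
\qquad\kappa_1=-r\kappa'/\hat r^2 .
\end{equation}
The assumptions on $\rho_0$ give $\kappa,\kappa_1\ge0$ and
$\kappa+\kappa_1\lesssim(1+r)^{-3}$, with $\kappa_1\approx1$ for $r\le1$. Initially $y=0$
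and $\dot y\lesssim\eps$. The coefficients and sources in (\ref{yeq}) are
$O(\tau^{-q})$, and $(t-t')\tau(t')^{-q}\lesssim\tau(t')^{1-q}$ is integrable. Gronwall's
inequality for the twice integrated equation gives $y\lesssim1$. Applied to
$\ddot\sigma\le|\E|\sigma$, it gives $\sigma\lesssim1$.

If the last two terms of (\ref{yeq}) are dropped, the solution with zero data is at
least $c\kappa_1t^2$, with $c>0$, because all remaining terms are non-negative. By
the same Gronwall estimate, $y$ differs from it by $O(\eps^{1/2})$. Thus
\[
y\ge c\kappa_1t^2-C\eps^{1/2}.
\]
For $t\ge t_*$ we integrate $\sigma'=y\hat r^2/r$ over $r\lesssim1/\eps$ and obtain
$\sigma\ge\tau+c'\hat r^2$ with $c'>0$. For $t\le t_*$ we have $\sigma\ge\frac34$, as at the
center. This proves the claims about $\sigma$ and $y$. It also shows that
$R'=(R/r)(1+2\hat r^2y/3\sigma)\approx R/r$.

It follows that $\ell\approx\eps\sigma^{7/6}$ for $r\le1$ and $\ell\approx\eps r$ for
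$r\ge1$. Since $R\lesssim\tau$, we obtain the following inequalities, which are used
throughout:
\begin{equation}\label{ineq}
\begin{gathered}
\eps\sigma^{7/6}\lesssim\ell\lesssim\tau\lesssim\sigma\lesssim(\tau/\eps)^{6/7},\qquad
\eps^\eta/\sigma\lesssim\nu\lesssim(\eps/\ell)^{6/7}+(\eps/\ell)^\eta,\qquad
\ell\nu\lesssim\eps^\eta,\\
A_1/\ell\lesssim\eps^{2\eta}\sigma^{-2}\lesssim\eps^\eta\nu/\sigma,\qquad
\sigma A_2\lesssim\eps^{2\eta}\tau^{6/7-q}.
\end{gathered}
\end{equation}
Also $\sigma(t')\gtrsim\sigma(t)$ for $t'\le t$. Integrating (\ref{sig}) and (\ref{yeq})
once now gives
\[
\dot\sigma\lesssim(1+r)^{-3}+\eps^\eta,\qquad
\dot y\lesssim\eps+(1+r)^{-3}\sigma^{-1}+\eps^{-\eta}\tau A_2\lesssim\nu .
\]
Hence $H=2\dot\sigma/3\sigma\lesssim\nu$. Finally, $X=R'/\Gamma$ gives
\begin{equation}\label{KH}
K-H=\partial_t\ln\Big(1+\frac{2\hat r^2y}{3\sigma}\Big)-\frac{\dot\Gamma}\Gamma ,
\end{equation}
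so $K\lesssim\nu$.
\end{proof}

\section{Behavior Of The BD Scalar Field}

\subsection{Time derivatives}

\begin{lemma}\label{L2}
For $j=0,1,2$,
\[
\partial_t^j(n,\lambda,\rho,\dot P,\dot H,\dot K)\lesssim\frac\nu\sigma\,d^{-j},\qquad
\partial_t^j(R^3\tilde n)\lesssim\frac{R^3A_1}{\ell}\,d^{-j}.
\]
For $j=3$ the same bounds hold with an additional factor $\ell/R$.
\end{lemma}

\begin{proof}
By (B2), $P_j\lesssim A_1d^{-j}$ for $j\le3$. Adding $d|P_{j+1}|$ to $R|P_{j+1}|$, we
also get $P_{j+1}\lesssim A_1d^{-j}/\ell$ for $j\le2$, while
$P_4\lesssim A_1d^{-3}/R$. With (\ref{ineq}), this proves the claim for $\dot P$.

Suppose that the lemma holds for all orders below $j$. Then
$\partial_t^i(H,K)\lesssim\nu d^{-i}$ for $i\le j$. Consequently
\[
J^{-1}\partial_t^j\big[J(\dot P+\theta P+\V)\big]\lesssim|P_{j+1}|+(\nu A_1+\eps^2)d^{-j}.
\]
The last term is $\lesssim A_1d^{-j}/\ell$. Since $J\,dr\approx R^2dR$, integration in
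(\ref{ntil}) gives the bound on $\partial_t^j(R^3\tilde n)$.

For $j=0$, the bounds on $n$ and $\rho$ follow from (\ref{ntil}) and
$J\approx\eps^3r^2\sigma^2$. Moreover $Z\lesssim A_1/(\sigma\ell)$, so that
$\sigma^{4/3}Z\lesssim\eps^{\beta-1}\sigma^{-2/3}\tau^{-p-1/6}$. As $p+\frac16<1$,
Eq.~(\ref{zeta}) gives $\zeta\lesssim\eps^{\beta-1}\sigma^{-2}$. This bounds $\lambda$.
For $j\ge1$ we instead differentiate $\dot n=\dot Q/R^3-3Hn$,
$\dot\rho=-\theta\rho$ and (\ref{lam}) a further $j-1$ times.

Finally, differentiate (\ref{Heq}) and (\ref{Keq}) $j$ times. Apart from $\lambda$,
$\rho$, $\dot P$ and the potential, they contain only products of two of the
quantities $H,K,P,Rn,R\lambda$, multiplied by powers of $\Phi$. Each of these
quantities is $\lesssim\nu$, each time derivative costs at most $d^{-1}$, and
$\nu^2\le\nu/\sigma$. For $j=3$ the factor $\ell/R$ occurs at most once in each product.
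\end{proof}

The lemma has the following consequences, for $W=J$ or $W=I$:
\begin{gather}
\partial_t^jW/W\lesssim\nu d^{1-j}\quad(1\le j\le4),\qquad
R\,\partial_t^jW/W\lesssim\nu d^{2-j}\quad(2\le j\le5),\label{W}\\
N_j\lesssim A_1d^{-j}\quad(1\le j\le3),\qquad
N\lesssim N_*+A_1,\qquad N_*=\eps\sigma^{-5/6}(1+r)^{-2}.\label{Nb}
\end{gather}
It also gives $N\lesssim\nu$ and $|\dot R|+|\Gamma-1|\lesssim R\nu\lesssim\eps^\eta$.
By (\ref{Gam}), $\dot\Gamma\lesssim A_1+R\nu^2\lesssim\eps^\eta\nu$. Integrating $P$ gives
$\Phi-1\lesssim\eps^\beta$. Together with Lemma~\ref{L1}, this improves (B3).

\subsection{Scalar radiation}

\begin{lemma}\label{L3}
The left side of (B2) is $\lesssim\eps^\eta A_k$.
\end{lemma}

\begin{proof}
We estimate the right side of (\ref{char}). In $RF_k$ and $RE_{k+1}$, the terms
with $j\le k$ are $\lesssim\nu d^{1-j}A_{k+1-j}=\nu A_k$ by (\ref{W}) and (B2). The
terms with $j=k+1$ are $\lesssim\nu d^{1-k}(|P|+|N|)$. The potential contributes
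$\lesssim\eps^2(\nu+A_1)d^{1-k}\lesssim\nu A_k$. By (\ref{Nb}),
$E_k\lesssim\nu A_k+\nu d^{1-k}|N|$. The last term of (\ref{char}) is
$\lesssim\nu A_k$. Thus
\[
(\partial_t\mp\partial_s)h_\pm\lesssim\nu A_k+\nu N_*d^{1-k},\qquad
\nu N_*\lesssim\eps(\eps/\ell)^{11/7}.
\]
Follow a radial light ray back to $t=0$, reflecting it at the center if necessary.
It stays in $\I$ and consists of at most two pieces, on each of which
$|dR/dt|\approx1$. At earlier times $\tau$ and $d$ are larger, up to a constant
factor. By (\ref{ineq}),
\begin{equation}\label{ray}
\int\nu\,dt\lesssim\eps^\eta,\qquad
\int\nu N_*\,dt\lesssim\eps^{18/7}\int_0^\infty\frac{dR}{(R+d)^{11/7}}
\lesssim\eps^2\tau^{-2/3}\lesssim\eps^\eta A_1 .
\end{equation}
The initial values are $\lesssim\eps^{3-k}\lesssim\eps^\eta A_k$. Hence
$h_\pm\lesssim\eps^\eta A_k$.

To recover $f_k=P_{k-1}$, we integrate from the center the identity
\[
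\partial_s(Rf_k)=\tfrac12(h_+-h_-)+RE_k+(\Gamma-1)f_k .
\]
Its right side is $\lesssim\eps^\eta A_k$, because $R\nu\lesssim\eps^\eta$ and
$R\nu N_*\lesssim\eps^2\sigma^{-2/3}$. So $f_k\lesssim\eps^\eta A_k$. The bounds on
$RP_k$ and $RN_k$ follow from those on $h_\pm$ and $f_k$.
\end{proof}

\subsection{Radial derivatives}

Write $f\in\Sc(W)$ if $|f|+|\mathcal Df|\lesssim W$. The weights multiply under
products. By Lemma~\ref{L1},
\[
|\mathcal Df|\approx\ell^2|\partial_sf|/R,\qquad\sigma\in\Sc(\sigma),\qquad
R^2\in\Sc(\ell^2),\qquad H\in\Sc(\tau^{-1}).
\]
Also $\Phi\in\Sc(1)$, since $\ell^2n\lesssim1$.

\begin{lemma}\label{L4}
$\E\in\Sc(A_2)$.
\end{lemma}

\begin{proof}
For $k=1,2$ we have $\ell^2N_k/R\lesssim A_k$. This follows from (B2) where $R\ge d$,
and from Lemma~\ref{L2} where $R\le d$. Furthermore
$\ell^2\nu n\lesssim\eps^2\sigma^{-2/3}+\ell\nu A_1\lesssim A_1$. Together these give
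$\ell^2E_k/R\lesssim A_k$. By (\ref{comm}),
\[
P\in\Sc(A_1),\qquad\dot P\in\Sc(A_2).
\]

Next put $G=(\dot P+\theta P+\V)/\Gamma$. By (\ref{ntil}), $3\tilde n$ is the average of
$G$ over $[0,R]$ with weight $R^2dR$, and $R\partial_s\tilde n=\Gamma(G-3\tilde n)$.
Where $R\ge d$, the bound $G\lesssim A_2$ gives $\mathcal D\tilde n\lesssim A_2$. Where
$R\le d$, we have $\sigma\approx\tau$, and it suffices to prove
\[
G(t,r)-G(t,0)\lesssim(R/d)^2A_2 .
\]
A function in $\Sc(W(t))$ differs from its central value by $\lesssim(R/d)^2W$. This
covers $\dot P$, $P$, $H$ and $\Phi$. By Lemma~\ref{L2} and
$\Gamma-1=R^2(\lambda-n/\Phi)$, we have $\Gamma-1\lesssim R^2/\tau^2$ and
$\dot\Gamma\lesssim R^2/(\tau^2d)$. Then (\ref{KH}) gives
$K-H\lesssim(R/d)^2/\tau$. As $\theta=3H+(K-H)$, the required bound follows. Thus
$\tilde n\in\Sc(A_2)$.

It follows that $n\in\Sc\big(\sigma^{-2}(1+r)^{-3}+A_2\big)$ and $Z\in\Sc(A_2/\tau)$.
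We now integrate (\ref{zeta}) and its $r$ derivative. For $t'\le t$ we have
$1\lesssim\sigma(t')/\sigma(t)\lesssim\tau(t')/\tau(t)$, and so
\[
|\zeta|+|\mathcal D\zeta|\lesssim\eps\tau^{-4/3}
+\eps^{\beta-1}\tau^{-4/3}\int_0^t\tau^{1/3-q}dt'\lesssim A_2 .
\]
Hence $\lambda$ lies in the same class as $n$. Both $R^2n^2$ and $R^2\lambda^2$ then
belong to $\Sc(\eps^2\sigma^{-5/3}+\tau^2A_2^2)\subset\Sc(A_2)$. The remaining terms
$P^2$, $HP$ and $V$ of (\ref{Edef}) lie in $\Sc(A_2)$ as well, because
$A_1\lesssim\tau^{-1}\lesssim d^{-1}$.
\end{proof}

For small $\eps$, all of (B1)--(B3) have now been improved.

\subsection{Continuation up to the singularity}

Suppose that the bounds hold for $t<t_1$ and that $\tau$ stays away from zero. We
show that the solution extends, allowing constants to depend on $\eps$ and
$\inf\tau$.

Let $x\in\mathbb R^3$ with $|x|=r$, and put $a=R/r$ and $\mathbf q=\dot Q\,x/r^3$.
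Eq.~(\ref{comm}) gives
\[
Xa^2\dot P_1-{\rm div}\,\mathbf q=Xa^2F_1,\qquad
Xa^{-2}\dot{\mathbf q}-\nabla P_1=-XE_2\,x/r .
\]
Adjoin the ordinary differential equations for $a,X,H,K,\zeta,\Phi,P$. The result is
a symmetric hyperbolic system whose principal part depends only on $a$ and $X$. Its
right sides are smooth functions of $x$, of the unknowns, and of
$\tilde n=a^{-3}\mathcal A[Xa^2(P_1+\theta P+\V)]$. By Minkowski's inequality,
$\mathcal A$ is bounded on $L^\infty$ and on every Sobolev space of a ball.

The unknowns, their time derivatives and $\nabla a$ are bounded by the lemmas above.
So is $\nabla X$. Indeed, differentiating (\ref{Keq}) and $\dot X=KX$ in $r$ gives a
linear system for $(X',K')$, whose coefficients and sources are bounded by the proof
of Lemma~\ref{L4}. The standard energy estimate for symmetric hyperbolic systems
\cite{Majda} now bounds every Sobolev norm. The boundary flux has the right sign
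because the boundary of $\I$ is spacelike. The solution therefore extends smoothly
to $t=t_1$, and past it by local existence.

Thus the solution exists in $\I$ until a time $T$ at which $\tau=b=0$. Since
$\dot b\le-2$,
\begin{equation}\label{Tb}
T-t\le b(t)/2 .
\end{equation}

We can now prove part (i). The functions $\ddot\tau$ and $P$ are integrable in time,
so $\dot\tau\to-s_1<0$ and $\Phi(t,0)\to\Phi_*=1+O(\eps^\beta)$. At the center
\[
{\rm Ric}_{00}=\frac23\,\frac{\dot\tau^2}{\tau^2}-\frac{2\ddot\tau}{\tau}
=\frac23\,\frac{\dot\tau^2}{\tau^2}+O(\tau^{-q}).
\]
With (\ref{ric}), this gives the two limits in (i). The Ricci tensor is diagonal at
the center, so the invariant ${\rm Ric}_{\mu\nu}{\rm Ric}^{\mu\nu}\ge{\rm Ric}_{00}^2$
diverges. Finally, $\dot y\lesssim\tau^{1-q}$ is integrable uniformly in $r$. Hence $y$
has a positive limit $2s_2$ as $(t,r)\to(T,0)$ in $\I$, which gives the stated form
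of $R$.

\section{Conditions On Radial Null Geodesic Expansion}

The outgoing expansion is $\Theta=2(\dot R+\Gamma)/R$. In $\I$ we have shown that
$\dot R+\Gamma=1+o(1)$. We now follow the rays beyond $\I$.

Let $\Sigma$ be the spacelike hypersurface formed by $\{R=b(t),\ t<T\}$ and
$\{t=0,\ R_0\le R\le10R_0\}$. Put $f=\Phi-\Phi_*$ and
\[
\mathcal N=R(|P|+|N|+|H|+|K|)+|\Gamma-1|+|f|,\qquad e(R)=\eps^\eta R^{1/7}.
\]
On $R=b$ we have $R\approx\tau$ and $R\nu\lesssim e(R)$. We also have
$f\lesssim\eps^\beta\tau^{1-p}+\int_0^R\nu\,dR\lesssim e(R)$. With (\ref{A}), this gives
$\mathcal N+R^2\rho\lesssim e(R)$ on all of $\Sigma$.

\begin{lemma}\label{L5}
The solution extends smoothly to the future domain of dependence of $\Sigma$, up to
and including the ingoing cone $\mathcal C$ issued from $t=0$, $R=10R_0$. There
$\mathcal N\lesssim e(R)$.
\end{lemma}

\begin{proof}
It suffices to treat $\Sigma\cap\{r\ge r_0\}$, with bounds independent of $r_0>0$.
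Assume $\mathcal N\le\eps^{2\eta/3}R^{1/7}$. Radial light rays then have
$dR/dt=\pm1+o(1)$, and dust worldlines have $dR/dt=o(1)$. By (\ref{Tb}),
$T-t\le R/2$ on $\Sigma$.

From a given point, trace three curves back to $\Sigma$. The outgoing ray shows that
\begin{equation}\label{tR}
t-T\le(1+o(1))R .
\end{equation}
It follows that the radius stays below $5R$ on the ingoing ray. It also follows that
the worldline has duration $\lesssim R$, and that the radius along it is comparable
to $R$. So $\int(|H|+|K|)\,dt=o(1)$ on the worldline. Hence $X$ and $R$ change along
it by factors $1+o(1)$, and $R^2\rho\lesssim e(R)$.

From (\ref{wave}), the functions $h^0_\pm=R(P\pm N)\pm f$ satisfy
\[
(\partial_t\mp\partial_s)h^0_\pm=R\Big(\frac\rho{2\omega+3}-\V\Big)-KR(P\pm N)
-\big(\dot R\pm(\Gamma-1)\big)(P\mp N).
\]
The quadratic terms are $\lesssim\eps^{4\eta/3}R^{-5/7}$, so the right side is
$\lesssim e(R)/R$. Integration along the two rays gives $h^0_\pm\lesssim e(R)$. This
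bounds $RP$, then $f$ by integration along the worldline, and then $RN$.

Put $\tilde\Gamma=\Gamma+RN/2\Phi$ and $\tilde H=H+P/2\Phi$. By (\ref{Gam}),
\[
\partial_t\tilde\Gamma=\frac{RN}{2\Phi}\Big(H-\frac{(\omega+1)P}{\Phi}\Big)
\lesssim\frac{e(R)}R .
\]
Thus $\Gamma-1\lesssim e(R)$ and $\lambda\lesssim e(R)/R^2$. The term $\dot P$ cancels
from the equation (\ref{Heq}) written for $\tilde H$, and it is absent from
(\ref{Keq}). So $\partial_t(\tilde H,K)\lesssim e(R)/R^2$, and
$R(|H|+|K|)\lesssim e(R)$. This improves the assumption.

It remains to continue the solution. Away from the center,
$(R,X,\Phi,\tilde\Gamma,\tilde H,K,\rho,P,N)$ solves a first order hyperbolic system
in $(t,r)$ with speeds $0$ and $\pm1/X$, and we have just bounded the unknowns. For
$k=1$, Eq.~(\ref{char}) is linear in $P_1,N_1$ with bounded coefficients, so $P_1$
and $N_1$ are bounded. Then (\ref{wave}) bounds $P'$ and $N'$. The $r$ derivatives of
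the other unknowns obey linear ordinary differential equations in $t$, and are
bounded too. A solution that is bounded in $C^1$ continues smoothly \cite{Majda}.
\end{proof}

Every ray that leaves the center before $T$ crosses $\Sigma$ and reaches $\mathcal C$.
On $\mathcal C$ we have $R=10R_0-(1+o(1))t$, so (\ref{Tb}) and (\ref{tR}) give
$R\ge4R_0$. Throughout, $X>0$ and $R\Theta/2=1+o(1)$, so there are no shell crossings
and no trapped spheres. The logarithm of the frequency measured by the comoving
observers changes by $-\int K\,dt$. This is $O(\eps^\eta)$ by (\ref{ray}) and
Lemma~\ref{L5}. Part (ii) is proved.

\section{Nakedness of the singularity}

The absence of trapped spheres near the ball does not by itself exclude an event
horizon. We therefore follow the rays to infinity, under the hypotheses of part
(iii).

The dust stays within $R\le4$, so $\rho=0$ on $\mathcal C$ and beyond. On and outside
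the outgoing cone $\mathcal C_0$ issued from $t=0$, $R=10R_0$, the solution is
Schwarzschild, with mass $M_0=o(1)$ and $\Phi=1$. Between these cones we use
\[
\tilde g=\Phi g=-\Omega^2du\,dv+\tilde R^2d\Omega^2,\qquad
\varphi=\sqrt{\omega+\tfrac32}\,\ln\Phi,\qquad\tilde V=\frac{V}{2\Phi^2}\ge0 .
\]
These variables solve the Einstein-scalar equations with potential $\tilde V$. The
region in question is $u_0\le u<u_1$, $v\ge v_0$. Here $\mathcal C_0=\{u=u_0\}$,
$\mathcal C=\{v=v_0\}$, and $u_1$ is the limit of the rays that leave the center as
$t\to T$.

The Hawking mass, defined by
$1-2\tilde m/\tilde R=-4\Omega^{-2}\tilde R_u\tilde R_v$, satisfies
\begin{gather}
\tilde m_u=\tilde R^2\tilde R_u\Big[\Big(1-\frac{2\tilde m}{\tilde R}\Big)
\frac{\varphi_u^2}{4\tilde R_u^2}+\frac{\tilde V}2\Big],\label{mass}\\
\partial_v\ln|\tilde R_u|=\frac{\tilde R_v}{\tilde R-2\tilde m}
\Big(\frac{2\tilde m}{\tilde R}-\tilde R^2\tilde V\Big),\label{Ru}
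\end{gather}
and the same equations with $u$ and $v$ exchanged. By Lemma~\ref{L5}, on $\mathcal C$
we have $\tilde R\ge1$, $\tilde R_u<0<\tilde R_v$ and $\tilde m=o(1)$.

Raychaudhuri's equation keeps $\tilde R_u<0$. As long as $\tilde R_v>0$, we have
$\tilde R\ge1$, and (\ref{mass}) gives $\inf_{\mathcal C}\tilde m\le\tilde m\le M_0$.
So $2\tilde m/\tilde R=o(1)$, and $\tilde R_v$ cannot vanish. Integrating from
$\mathcal C_0$ and using (\ref{mass}) again,
\[
\varphi^2\le\int\frac{\tilde R^2\varphi_u^2}{|\tilde R_u|}\,du
\int\frac{|\tilde R_u|}{\tilde R^2}\,du=o(1),
\]
so $\Phi$ remains close to $1$.

We now apply the extension principle of Dafermos (\cite{Daf}, Theorem 3.1 and its
proof). It concerns a spherically symmetric Einstein-scalar solution whose potential
is bounded below. If such a solution is regular on a characteristic rectangle away
from the center, except possibly at the future corner, and has
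$\tilde R_u<0\le\tilde R_v$ there, then it extends to that corner. Hence our solution
exists for all $u<u_1$ and $v\ge v_0$.

Since $\tilde V\ge0$, Eq.~(\ref{Ru}) gives
$\partial_v\ln|\tilde R_u|\le C\tilde R_v/\tilde R^2$. Therefore
$|\tilde R_u(u,v)|\le C|\tilde R_u(u,v_0)|$, and
\begin{equation}\label{drop}
0\le\tilde R(u_0,v)-\tilde R(u,v)\le C\qquad(u_0\le u<u_1,\ v\ge v_0).
\end{equation}
In particular $R\to\infty$ along every outgoing ray with $u<u_1$. The center is thus
visible from infinity at all times before $T$.

Finally, consider the ingoing radial null geodesics that start on $\mathcal C_0$, with
tangents parallel transported along $\mathcal C_0$. After multiplication by one fixed
constant, they start with $d\tilde R/d\tilde\lambda=-(1-2M_0/\tilde R)\le-\frac12$,
where $\tilde\lambda$ is an affine parameter for $\tilde g$. By Raychaudhuri's equation
this derivative does not increase. By (\ref{drop}), their affine lengths in $u<u_1$
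are bounded uniformly in $v$. The same is true for $g$, whose affine parameter is
$\int\Phi^{-1}d\tilde\lambda$.

None of these geodesics reaches $u=u_1$ in any globally hyperbolic development. Such
an endpoint would have the whole central worldline $0\le t<T$ in its causal past. The
part of that past lying to the future of the initial slice is compact, whereas
${\rm Ric}_{\mu\nu}{\rm Ric}^{\mu\nu}$ is unbounded on the worldline. Future null
infinity is therefore incomplete in the sense of \cite{ChrCQG}. This proves part
(iii) and completes the proof of the theorem.

\section{Conclusion and outlook}

We have shown that naked singularities in BD theory require neither negative
pressure, nor a specially chosen potential, nor a divergent scalar field. Dust
produces them from smooth asymptotically flat data for every $\omega>-\frac32$, and
it does so on an open set of spherical data. The black hole found for $w=0$ in
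\cite{ZAT} is thus not the general outcome once homogeneity is given up.

The mechanism is a separation of scales. The core has radius of order
$\eps(T-t)^{7/6}$, so light crosses it many times in the remaining time $T-t$. The
scalar field adjusts almost instantaneously, and at leading order it only changes
the Newtonian coupling to $\gamma$. Its radiation is too weak to alter the order in
which the shells collapse or to trap the outgoing light.

The theorem is restricted to spherical symmetry, to pressureless matter, and to
balls of small initial compactness. It makes no claim about nonspherical
perturbations, for which there is numerical evidence of an instability of the Cauchy
horizon in general relativity \cite{IHN}. It would be interesting to find the
compactness at which the singularity ceases to be globally visible, as a function of
$\omega$, and to decide whether a positive pressure changes the outcome.

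\end{document}
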